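\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,a4wide}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}

\title[A characterization of G-N inequalities]{A characterization of Gagliardo--Nirenberg inequalities via a sharp rearrangement estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the rearrangement invariant Banach function spaces $X,Y,Z$ and the exponents $\theta$ for which $\|\nabla^ju\|_Z\le C\|\nabla^ku\|_X^\theta\|u\|_Y^{1-\theta}$ holds on $\R^n$. For all $n$ and all $0\le j<k$, this inequality is equivalent to the corresponding bound for one explicit operator on the half-line. The Boyd indices are unrestricted, and $\nabla^ku$ may be replaced by the pure derivatives of order $k$, even when $X=L^1$. We also estimate mixed derivatives by pure derivatives of different orders, each measured in its own space. The results come from a rearrangement estimate for intermediate derivatives and from a converse to it.
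\end{abstract}

\maketitle
\footnotetext[0]{2020 \textit{Mathematics Subject Classification}: 46E35, 46E30, 26D10}
\footnotetext[0]{\textit{Key words and phrases}: Gagliardo--Nirenberg inequality, rearrangement invariant spaces, reduction principle, mixed derivatives}

\section{Introduction}

Gagliardo \cite{Ga} and Nirenberg \cite{Ni} studied the inequality
\begin{equation}\label{GN}
\|\nabla^ju\|_Z\le C\|\nabla^ku\|_X^{\theta}\|u\|_Y^{1-\theta},\qquad 0\le j<k,
\end{equation}
for Lebesgue spaces in the whole range $j/k\le\theta\le1$. Here $|\nabla^ku|=\sum_{|\alpha|=k}|\partial^\alpha u|$. For general rearrangement invariant (r.i.) Banach function spaces, the two ends of this range have been treated by unrelated methods.

At $\theta=1$ we have a Sobolev inequality. Such inequalities are equivalent to one-dimensional Hardy inequalities, by the reduction principles of \cite{KP,CPS,ACPS,Mi}. At $\theta=j/k$, the pointwise estimates of \cite{Kal,MS} give \eqref{GN} whenever the maximal operator is bounded on $X$ and $Y$ \cite{FFRS,LRS1}. Le\'snik, Roskovec and Soudsk\'y \cite{LRS2} removed this restriction and obtained the target $Z=X^{j/k}Y^{1-j/k}$ for all $X$ and $Y$. For the exponents in between there are results in particular scales, see for instance \cite{WWY,Chen}, but we know of no characterization.

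We give one for all exponents. Let $\cD$ denote the set of bounded, nonnegative, nonincreasing functions on $(0,\infty)$ with bounded support. With the convention $0^0=1$, put
\[
\cH_{j,k}(f,g)(t)=\inf_{T\ge t}\Big\{\int_t^Ts^{\frac{k-j}{n}-1}f(s)\,ds+f(T)^{\frac jk}g(T)^{1-\frac jk}\Big\}.
\]

\begin{Theorem}\label{MT}
Let $n\ge1$, $0\le j<k$, $0\le\theta\le1$, and let $X,Y,Z$ be r.i. Banach function spaces. The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item Inequality \eqref{GN} holds for all $u\in C_c^\infty(\R^n)$.
\item It holds for all such $u$ with $\sum_{i=1}^n|\partial_i^ku|$ in place of $\nabla^ku$.
\item $\|\cH_{j,k}(f,g)\|_Z\le C\|f\|_X^\theta\|g\|_Y^{1-\theta}$ for all $f,g\in\cD$.
\end{enumerate}
\end{Theorem}

The choices $T\to\infty$ and $T=t$ give the Hardy operator and the geometric mean, which govern the two known cases. The theorem also identifies the smallest target $Z$ for given $X,Y,\theta$ (Corollary \ref{opt}). Note that (ii) is not a formal consequence of (i): by Ornstein's theorem \cite{Orn}, pure derivatives do not control $\nabla^ku$ in $L^1$.

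The proof allows each direction to have its own order and its own space. Fix orders $k_1,\dots,k_n$ and a multi-index $\beta$, and write
\begin{gather*}
D_0u=u,\qquad D_iu=\partial_i^{k_i}u,\qquad b_i=\frac{\beta_i}{k_i}\qquad(1\le i\le n),\\
b_0=1-\sum_{i=1}^nb_i,\qquad\kappa=\sum_{i=1}^n\frac1{k_i},\qquad\kappa_0=\sum_{i:\,\beta_i=0}\frac1{k_i}.
\end{gather*}
\emph{We always assume $b_0>0$.} For nonnegative nonincreasing functions $\ff=(f_0,\dots,f_n)$ let
\begin{gather*}
G\ff=\prod_{i=0}^nf_i^{b_i},\qquad S\ff(t)=\Big(t\prod_{i=1}^nf_i(t)^{1/k_i}\Big)^{b_0/\kappa}\prod_{i=1}^nf_i(t)^{b_i},\\
\cH\ff(t)=\inf_{T\ge t}\Big\{\int_t^TS\ff(s)\,\frac{ds}s+G\ff(T)\Big\}.
\end{gather*}
The function $\cH\ff$ is nonincreasing, and $\cH$ is monotone and homogeneous of degree one. If all $k_i=k$ and $|\beta|=j$, then $\cH(g,f,\dots,f)=\cH_{j,k}(f,g)$.

\begin{Theorem}\label{AT}
Let $n\ge2$ and $k_1,\dots,k_n\ge2$. Let $X_0,\dots,X_n,Z$ be r.i. Banach function spaces, and let $\theta_0,\dots,\theta_n\ge0$ have sum one. If
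\begin{equation}\label{red}
\|\cH\ff\|_Z\le C\prod_{i=0}^n\|f_i\|_{X_i}^{\theta_i}\qquad(\ff\in\cD^{n+1}),
\end{equation}
then
\begin{equation}\label{AGN}
\|\partial^\beta u\|_Z\le C\prod_{i=0}^n\|D_iu\|_{X_i}^{\theta_i}\qquad(u\in C_c^\infty(\R^n)).
\end{equation}
The converse is true if $\kappa_0<1$, and also if $X_1,\dots,X_n$ have positive lower Boyd indices.
\end{Theorem}

The condition $\kappa_0<1$ holds when all $\beta_i\ge1$, and for every $\beta\ne0$ in the plane. Some hypothesis of this kind is needed (Remark \ref{counter}). Anisotropic inequalities have a long history in Lebesgue, Lorentz and Orlicz spaces \cite{BIN,So,Ko,KoP,Ci,Chen}, and data in $L^1$ are their most delicate case.

Both theorems follow from a statement in which no norms appear. We write $f^*$ for the nonincreasing rearrangement and $f^{**}(t)=\frac1t\int_0^tf^*$, and $f\prec F$ means $f^{**}\le F^{**}$.

\begin{Theorem}\label{crux}
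The following holds with constants depending only on the dimension and the orders of the derivatives.
\begin{enumerate}[\upshape(a)]
\item Let $n\ge2$ and all $k_i\ge2$. For every $u\in C_c^\infty(\R^n)$ there is $\ff\in\cD^{n+1}$ with
\[
(\partial^\beta u)^*\le\cH\ff,\qquad f_i\prec C|D_iu|\quad(0\le i\le n).
\]
If $\kappa_0<1$, then for every $\ff\in\cD^{n+1}$ there is $u\in C_c^\infty(\R^n)$ with
\[
(\partial^\beta u)^*\ge\cH\ff,\qquad|D_iu|\prec Cf_i\quad(0\le i\le n).
\]
\item Let $n\ge1$ and $0\le j<k$. For every $u\in C_c^\infty(\R^n)$ there are $f,g\in\cD$ with
\[
|\nabla^ju|^*\le\cH_{j,k}(f,g),\qquad f\prec C\sum_i|\partial_i^ku|,\qquad g\prec C|u|.
\]
For all $f,g\in\cD$ there is $u\in C_c^\infty(\R^n)$ with
\[
|\nabla^ju|^*\ge\cH_{j,k}(f,g),\qquad|\nabla^ku|\prec Cf,\qquad|u|\prec Cg.
\]
\end{enumerate}
\end{Theorem}

From \cite{LRS2} we take the idea that maximal functions should be replaced by averages adapted to $u$. To each measure $t$ we attach a shape of rectangle, on which $u$ is close to a polynomial outside a small set. The shape depends on the numbers $f_i(t)$, and these numbers are determined by averages of $|D_iu|$ along the sides of the rectangle. We resolve this circularity by a fixed point argument. At a fixed point, the relevant averages and the corresponding masses both grow geometrically. Different values of $t$ can therefore be charged to disjoint portions of $|D_iu|$, and this gives $f_i\prec C|D_iu|$.

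Approximation in measure goes back to the local maximal functions of \cite{St}; see also \cite{DS}. Balancing one-dimensional estimates in different directions is central to Kolyada's work \cite{Ko}. Lemma \ref{lac} is akin to the weak type estimates of \cite{CDDD,BVY}.

Section \ref{s2} proves Theorem \ref{crux}, and Section \ref{s3} derives the norm inequalities. Section \ref{s4} treats Lorentz and Orlicz spaces, and Section \ref{s5} discusses the limits of the results. The constants $C,c>0$ may change from line to line.

\section{Rearrangement estimates}\label{s2}

The first lemma is essentially one-dimensional. Put $\varepsilon=b_0/2$. For a Borel function $F\ge0$ on $\R^n$ and $r>0$ define
\[
A_{i,r}F(x)=\frac1{2r}\int_{-r}^rF(x+se_i)\,ds,\qquad M_{i,r}F=\sup_{0<s\le1}s^\varepsilon A_{i,sr}F.
\]

\begin{Lemma}\label{lac}
Let $(a_p)$ and $(r_p)$ be finite positive sequences with $a_{p+1}\ge4a_p$ and $a_{p+1}r_{p+1}\ge4a_pr_p$. Then
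\[
\sum_pa_p\,|\{M_{i,r_p}F>a_p\}|\le C\|F\|_1.
\]
\end{Lemma}

\begin{proof}
By Fubini's theorem we may work on $\R$ and omit $i$. We first prove
\begin{equation}\label{lacA}
\sum_pa_p|\{A_{r_p}F>a_p\}|\le12\|F\|_1.
\end{equation}
Let $\mathcal I_p$ consist of the intervals $I=[lr_p,(l+1)r_p)$, $l\in\Z$, with $\int_IF>a_pr_p/2$. Their triples cover $\{A_{r_p}F>a_p\}$, so this set has measure at most $3r_p\#\mathcal I_p$.

By induction on $p$, we choose in each $I\in\mathcal I_p$ a set on which $F$ has integral $a_pr_p/4$, all the chosen sets being disjoint. This is possible because $I$ meets at most $r_p/r_q+2$ intervals of $\mathcal I_q$, so the mass already used inside $I$ is at most
\[
\frac14\sum_{q<p}(a_qr_p+2a_qr_q)\le\frac14a_pr_p.
\]
Hence $\sum_pa_pr_p\#\mathcal I_p\le4\|F\|_1$, and \eqref{lacA} follows.

Next, $\{M_rF>a\}\subset\bigcup_{l\ge0}\{A_{2^{-l}r}F>2^{l\varepsilon-1}a\}$. For each $l$, the sequences $2^{l\varepsilon-1}a_p$ and $2^{-l}r_p$ satisfy the hypotheses of the lemma. Apply \eqref{lacA} to them and sum the series $\sum_l2^{-l\varepsilon}$.
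\end{proof}

Fix $m\in(1,2]$, chosen so that $m\kappa_0<1$ if $\kappa_0<1$. Let $t_\nu=2^{-\nu}$ for $\nu\in\Z$. We identify a sequence $(a_\nu)$ with the function equal to $a_\nu$ on $(t_{\nu+1},t_\nu]$, and call it \emph{regular} if
\[
0<a_\nu\le a_{\nu+1}\le2^ma_\nu\qquad(\nu\in\Z).
\]
A bounded nonzero sequence $p\ge0$ has a least regular majorant, namely $\widehat p_\nu=\sup_\mu2^{-m(\mu-\nu)_+}p_\mu$. Given a bounded function $F\ge0$, write $V(\tau)=\int(F-\tau)_+$. We say that $p$ is \emph{controlled by $F$}, with constant $K$, if
\[
\sum_{\nu:\,p_\nu>K\tau}p_\nu t_\nu\le KV(\tau)\qquad(\tau>0).
\]

\begin{Lemma}\label{maj}
If $p$ is controlled by $F$ with constant $K$, then $p\prec2KF$, and $\widehat p$ is controlled by $F$ with constant $CK$. For $0<\delta\le1$, the sequence $F^*(\delta t_\nu)$ is controlled by $F$ with constant $4/\delta$.
\end{Lemma}

\begin{proof}
For $\tau>F^*(t)$ we have $V(\tau)\le\int_0^tF^*$ and $\int_0^tp^*\le K\tau t+KV(\tau)$. Letting $\tau\downarrow F^*(t)$ gives the first claim. Since $m>1$,
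\[
\sum_{\widehat p_\nu>K\tau}\widehat p_\nu t_\nu\le\sum_{p_\mu>K\tau}p_\mu\sum_\nu2^{-m(\mu-\nu)_+}t_\nu\le C\sum_{p_\mu>K\tau}p_\mu t_\mu,
\]
which is the second. Finally, for $p_\nu=F^*(\delta t_\nu)$ we have $\sum_{p_\nu>2\tau}p_\nu t_\nu\le\frac2\delta\int_{\{F>2\tau\}}F\le\frac4\delta V(\tau)$.
\end{proof}

For positive sequences $\ba=(a_0,\dots,a_n)$ put
\begin{equation}\label{sigma}
\sigma_\nu=\Big(t_\nu\prod_{i=1}^na_{i,\nu}^{1/k_i}\Big)^{1/\kappa}.
\end{equation}
We consider two choices of amplitude: $c_\nu=a_{0,\nu}$ (\emph{case G}) and $c_\nu=\sigma_\nu$ (\emph{case S}). In both cases we set
\begin{equation}\label{shape}
r_{i,\nu}=\Big(\frac{c_\nu}{a_{i,\nu}}\Big)^{1/k_i},\qquad\lambda_\nu=c_\nu\prod_{i=1}^nr_{i,\nu}^{-\beta_i}.
\end{equation}
In case G we have $\lambda_\nu=G\ba(t_\nu)$. In case S we have $\lambda_\nu=S\ba(t_\nu)$ and $\prod_ir_{i,\nu}=t_\nu$. The next lemma is the main step.

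\begin{Lemma}\label{fix}
Let all $k_i\ge2$, and in case S let $n\ge2$. Let $F_0,\dots,F_n\ge0$ be bounded, continuous and not identically zero, and let $0<\delta<1$. There are bounded regular sequences $a_i\prec C_\delta F_i$ such that, for all $\nu$ and $1\le i\le n$,
\begin{equation}\label{small}
|\{F_0>a_{0,\nu}\}|\le\delta t_\nu,\qquad|\{M_{i,r_{i,\nu}}F_i>a_{i,\nu}\}|\le\delta t_\nu.
\end{equation}
\end{Lemma}

\begin{proof}
Let $a_i^-$ be the least regular majorant of $F_i^*(\delta t_\nu)$, and take $a_0=a_0^-$. By Lemma \ref{maj}, $a_0$ has the required properties.

The Hardy--Littlewood operator in direction $e_i$ dominates $M_{i,r}$. It is of weak type $(1,1)$ and bounded on $L^\infty$, so $(M_{i,r}F_i)^*\le C_0F_i^{**}$ with some $C_0\ge1$ independent of $r$. The sequence $a^+_{i,\nu}=C_0F_i^{**}(\delta t_\nu)$ is bounded and regular, and $a_i^+\ge a_i^-$. On the compact convex set $\prod_{i\ge1,\,\nu\in\Z}[a^-_{i,\nu},a^+_{i,\nu}]$, with the product topology, define
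\[
p_{i,\nu}(\ba)=(M_{i,r_{i,\nu}}F_i)^*(\delta t_\nu)\le a^+_{i,\nu}.
\]
This is a continuous function of $\ba$, because $\|M_{i,r}F_i-M_{i,r'}F_i\|_\infty\le2(1-r/r')\|F_i\|_\infty$ for $r<r'$. The right-hand side of
\begin{equation}\label{fp}
a_{i,\nu}=\max\big\{a^-_{i,\nu},\ p_{i,\nu}(\ba),\ a_{i,\nu-1},\ 2^{-m}a_{i,\nu+1}\big\}
\end{equation}
therefore maps this set continuously into itself. By the Schauder--Tychonoff theorem, \eqref{fp} has a solution. It is regular and satisfies \eqref{small}.

It remains to show that $a_i$ is controlled by $F_i$. Fix $i\ge1$, omit it from the notation, and write $k=k_i$. Let $V(\tau)<\infty$. Take $K\ge\max\{4,2C_0\}$ so large that $a^-$ is controlled by $F$ with constant $K$. Since $F^{**}(s)\le\tau+V(\tau)/s$ and $a\le a^+$, the set $\{\nu:a_\nu>K\tau\}$ is either empty or of the form $\{\nu\ge\nu_0\}$. Assume the latter.

In case S put $\gamma=(k-1)\kappa+1/k$. Then $\gamma>1$, because $k\ge2$ and $\kappa>1/k$, and we fix $\vartheta\in(1/\gamma,1)$. In case G take $\vartheta=1/2$. Call $\nu\ge\nu_0$ a \emph{record} if
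\[
a_\nu t_\nu^\vartheta\ge a_\mu t_\mu^\vartheta\qquad\text{for all }\nu_0\le\mu\le\nu.
\]
There are finitely many records, since $a$ is bounded. If $\mu$ is the last record not exceeding $\nu$, then $a_\nu t_\nu\le2^{-(1-\vartheta)(\nu-\mu)}a_\mu t_\mu$. Hence
\[
\sum_{\nu\ge\nu_0}a_\nu t_\nu\le C\Sigma,\qquad\text{where }\Sigma=\sum_{\nu\text{ a record}}a_\nu t_\nu<\infty.
\]

Every record satisfies $a_\nu>a_{\nu-1}$, so \eqref{fp} leaves three possibilities. Records with $a_\nu=a^-_\nu$ contribute at most $KV(\tau)$ to $\Sigma$. If $a_\nu=2^{-m}a_{\nu+1}$, then $\nu+1$ is also a record and $a_\nu t_\nu=2^{1-m}a_{\nu+1}t_{\nu+1}$. Such records contribute at most $2^{1-m}\Sigma$, which can be absorbed. In the remaining case $a_\nu=p_\nu$. Since $M_rF\le\tau+M_r(F-\tau)_+$ and $\tau<a_\nu/4$, we then have
\begin{equation}\label{wit}
|\{M_{r_\nu}(F-\tau)_+>a_\nu/4\}|\ge\delta t_\nu.
\end{equation}

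For records $\mu<\nu$ we have $a_\nu\ge2^{\vartheta(\nu-\mu)}a_\mu$. Moreover, by \eqref{shape},
\[
(a_\nu r_\nu)^k=a_\nu^{k-1}a_{0,\nu}\quad\text{in case G},\qquad(a_\nu r_\nu)^{k\kappa}=a_\nu^\gamma\,t_\nu\prod_{1\le l\le n,\ l\ne i}a_{l,\nu}^{1/k_l}\quad\text{in case S}.
\]
All the sequences $a_l$ are nondecreasing, and $\gamma\vartheta>1$ in case S. Thus in both cases $a_\nu r_\nu\ge2^{c(\nu-\mu)}a_\mu r_\mu$ for records $\mu<\nu$. After splitting the records into residue classes modulo a fixed integer, we may apply Lemma \ref{lac} to $(F-\tau)_+$ with the thresholds $a_\nu/4$. By \eqref{wit}, the records with $a_\nu=p_\nu$ contribute at most $C\delta^{-1}V(\tau)$. Hence $\Sigma\le C_\delta V(\tau)$, and Lemma \ref{maj} completes the proof.
\end{proof}

We now pass from segments to rectangles, always with sides parallel to the axes. Let $\Pi$ be the space of polynomials of degree less than $k_i$ in $x_i$ for every $i$. We use the standard Remez-type inequality in this finite-dimensional space: if $R$ has sides $r_i$, $E\subset R$ and $|E|\ge\eta|R|$, then
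\begin{equation}\label{remez}
\sup_R|P|+r^\beta\sup_R|\partial^\beta P|\le C_\eta\sup_E|P|\qquad(P\in\Pi),
\end{equation}
where $r^\beta=\prod_ir_i^{\beta_i}$.

\begin{Lemma}\label{whit}
There is $C_1\ge1$ with the following property. Let $u$ be smooth, let $R$ be a rectangle with sides $r_i$, and let $B$ be measurable. Suppose that $r_i^{k_i}A_{i,r_i}|D_iu|\le\xi$ on $R\setminus B$ for $1\le i\le n$. Then some $P\in\Pi$ satisfies
\[
|\{y\in R:|u(y)-P(y)|>C_1\xi\}|\le C_1|B\cap R|.
\]
\end{Lemma}

\begin{proof}
By rescaling, let $R=[0,1]^n$. Choose nodes $z_{i,l}$, $1\le l\le k_i$, independently and uniformly in $[\frac{2l-2}{2k_i},\frac{2l-1}{2k_i}]$. Let $L_i$ be Lagrange interpolation at these nodes in the variable $x_i$. These operators are uniformly bounded in the supremum norm and reproduce polynomials of degree less than $k_i$. By Taylor's formula on segments, $|(I-L_i)u|\le C\xi$ on $R\setminus B$. For $P=L_1\cdots L_nu$ we have
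\[
u-P=\sum_{i=1}^nL_1\cdots L_{i-1}(I-L_i)u.
\]
Thus $|u(y)-P(y)|\le C\xi$ unless one of the finitely many points
\[
(z_{1,l_1},\dots,z_{i-1,l_{i-1}},y_i,\dots,y_n)
\]
belongs to $B$. If $y$ is uniformly distributed in $R$, each of these points has a bounded probability density. The expected measure of the exceptional set is therefore at most $C|B\cap R|$, and we choose the nodes accordingly.
\end{proof}

\begin{Proposition}\label{GS}
Let all $k_i\ge2$ and let $u$ be smooth. Let $F_i\ge|D_iu|$, $0\le i\le n$, be bounded, continuous and not identically zero. Put $h=|\partial^\beta u|$. There are bounded regular sequences $a_i\prec CF_i$ with
\begin{equation}\label{G}
h^*\le C\,G\ba.
\end{equation}
If $n\ge2$, there are also such sequences with
\begin{equation}\label{S}
h^*(t)\le C\int_t^TS\ba(s)\,\frac{ds}s+Ch^*(T)\qquad(T\ge2t>0).
\end{equation}
\end{Proposition}

\begin{proof}
Put $\eta=8^{-n}/4$. We say that $P\in\Pi$ \emph{fits $u$ on $R$ with error $\xi$} if $|u-P|\le\xi$ on $R$ outside a set of measure at most $\eta|R|$.

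Suppose that corresponding sides of $R$ and $R'$ have ratios in $[1/4,4]$, and that the centre of $R'$ lies in $R$. Then $|R\cap R'|\ge4\eta\max\{|R|,|R'|\}$. If $P$ and $P'$ fit $u$ on $R$ and $R'$ with errors $\xi$ and $\xi'$, then \eqref{remez} gives
\begin{equation}\label{comp}
|\partial^\beta(P-P')|\le C(\xi+\xi')r^{-\beta}\qquad\text{on }R\cup R',
\end{equation}
where $r_i$ are the sides of $R$.

Apply Lemma \ref{fix}, in case G or in case S, with $\delta=\eta/(4(n+1)3^nC_1)$. Let $B_\nu$ be the union of the $n+1$ sets in \eqref{small}. Let $R_{\nu,l}(x)$ be the rectangle centred at $x$ with sides $2^{-l/k_i}r_{i,\nu}$, and write $R_\nu(x)=R_{\nu,0}(x)$. Define
\[
\Omega_\nu=\{x:\ C_1|B_\nu\cap R_{\nu,l}(x)|>\eta|R_{\nu,l}(x)|\text{ for some }l\ge0\}.
\]
For fixed $\nu$ these rectangles decrease with $l$, so the Vitali covering argument gives
\[
|\Omega_\nu|\le3^nC_1\eta^{-1}|B_\nu|\le t_\nu/4.
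\]

Off $B_\nu$ we have $\rho^{k_i}A_{i,\rho}F_i\le2^{-l(1-\varepsilon)}c_\nu$ for $\rho=2^{-l/k_i}r_{i,\nu}$. Let $x\notin\Omega_\nu$. By Lemma \ref{whit}, there are $P_l$ fitting $u$ on $R_{\nu,l}(x)$ with error $C_12^{-l(1-\varepsilon)}c_\nu$. Since $\sum_{i\ge1}b_i=1-2\varepsilon$, estimate \eqref{comp} yields
\[
|\partial^\beta(P_l-P_{l+1})(x)|\le C2^{-l\varepsilon}\lambda_\nu.
\]
Let $Q\in\Pi$ be the sum of the terms of the Taylor series of $u$ at $x$ whose exponents satisfy $\sum_i\alpha_i/k_i<1$. Then $u-Q=O(2^{-l})$ on $R_{\nu,l}(x)$, and $\partial^\beta Q(x)=\partial^\beta u(x)$. Comparing $P_l$ with $Q$ by \eqref{comp}, we get $\partial^\beta P_l(x)\to\partial^\beta u(x)$. Summing over $l$ and using \eqref{comp} once more, we obtain
\begin{equation}\label{key}
|\partial^\beta u(x)-\partial^\beta P(x)|\le C\lambda_\nu
\end{equation}
whenever $x\in R_\nu(x')\setminus\Omega_\nu$ and $P$ fits $u$ on $R_\nu(x')$ with error $C_1c_\nu$.

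In case G we have $\{|u|>c_\nu\}\subset B_\nu$. So $P=0$ fits $u$ on $R_\nu(x)$ with error $c_\nu$ whenever $x\notin\Omega_\nu$. By \eqref{key}, $h^*(t_\nu/4)\le C\lambda_\nu$, which gives \eqref{G}.

In case S we have $|R_\nu(x)|=t_\nu$ and $C_1|B_\nu|\le\eta t_\nu$. So for \emph{every} $x$ there is $P_{\nu,x}$ fitting $u$ on $R_\nu(x)$ with error $C_1c_\nu$. Regularity gives $r_{i,\nu+1}/r_{i,\nu}\in[1/4,2]$. By \eqref{comp} and \eqref{key}, for $\mu\le\nu$ and $x\notin\Omega_\nu$,
\[
|\partial^\beta u(x)-\partial^\beta P_{\mu,x}(x)|\le C\sum_{l=\mu}^\nu\lambda_l.
\]
The points $y\in R_\mu(x)\setminus\Omega_\mu$ with $h(y)\le h^*(t_\mu/2)$ fill at least a quarter of $R_\mu(x)$. At these points $|\partial^\beta P_{\mu,x}(y)|\le h^*(t_\mu/2)+C\lambda_\mu$, by \eqref{key}. By \eqref{remez}, the same bound holds at $x$ up to a constant factor. Therefore
\[
h^*(t_\nu/4)\le C\sum_{l=\mu}^\nu\lambda_l+Ch^*(t_\mu/2).
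\]
Given $T\ge2t$, choose $\nu$ and $\mu$ with $t_{\nu+1}<t\le t_\nu$ and $2T\le t_\mu<4T$. By regularity, $S\ba(s)$ is comparable to $\lambda_l$ for $t_l/8\le s\le2t_l$, and \eqref{S} follows.
\end{proof}

We turn to the construction of extremal functions.

\begin{Proposition}\label{ext}
Let $n\ge1$, all $k_i\ge1$, and $\ff\in\cD^{n+1}$. Let $a_i\ge f_i$ be regular sequences. Assume one of the following conditions:
\begin{enumerate}[\upshape(A)]
\item $m\kappa_0<1$;
\item $k_1=\dots=k_n=k$ and $a_1=\dots=a_n$;
\item $a_{i,\nu+1}\ge2^{\omega_0}a_{i,\nu}$ for all $\nu$ and $i\ge1$, with a fixed $\omega_0>0$.
\end{enumerate}
Then there is $u\in C_c^\infty(\R^n)$ with $(\partial^\beta u)^*\ge\cH\ff$ and $|D_iu|\prec Ca_i$ for $0\le i\le n$. In case \textup{(B)} we also have $|\nabla^ku|\prec Ca_1$. In case \textup{(C)} the constant depends on $\omega_0$.
\end{Proposition}

\begin{proof}
Write $s_\nu=S\ba(t_\nu)$ and $g_\nu=G\ba(t_\nu)$. Let $\sigma_\nu$ and $r_{i,\nu}$ be given by \eqref{sigma} and \eqref{shape} in case S.

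\emph{Step 1: nested rectangles.} We claim that there are $\omega>0$ and an integer $N\ge1$ such that
\begin{equation}\label{nest}
d:=l'-l\ge N\ \text{ and }\ s_{l'}\le2^{\omega d}s_l\quad\Longrightarrow\quad r_{i,l'}\le r_{i,l}/2\ \text{ for all }i.
\end{equation}
In case (B) this is clear, since $r_{i,l}=t_l^{1/n}$. In case (A) we use $b_i\ge1/k_i$ when $\beta_i\ge1$, and regularity when $\beta_i=0$. Together with \eqref{sigma}, this gives
\[
\frac{s_{l'}}{s_l}\ge\Big(\frac{\sigma_{l'}}{\sigma_l}\Big)^{b_0}\prod_{\beta_i\ge1}\Big(\frac{a_{i,l'}}{a_{i,l}}\Big)^{1/k_i}\ge\Big(\frac{\sigma_{l'}}{\sigma_l}\Big)^{b_0+\kappa}2^{(1-m\kappa_0)d}.
\]
For $\omega=(1-m\kappa_0)/2$ we get $\sigma_{l'}/\sigma_l\le2^{-\omega d/(b_0+\kappa)}$, and it remains to note that $(r_{i,l'}/r_{i,l})^{k_i}\le\sigma_{l'}/\sigma_l$. In case (C) take $\omega=b_0\omega_0/2$. From $s_{l'}/s_l\ge(\sigma_{l'}/\sigma_l)^{b_0}$ we obtain $(r_{i,l'}/r_{i,l})^{k_i}\le2^{-\omega_0d/2}$. This proves \eqref{nest}.

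\emph{Step 2: grouping the levels.} The sequence $H_\nu=\cH\ff(t_\nu)$ is bounded and nondecreasing, and it vanishes for very negative $\nu$. We may assume that it is not identically zero. By the definition of $\cH$,
\[
H_\nu\le g_\nu,\qquad H_\nu\le H_{\nu-1}+s_{\nu-1}\le H_{\nu-1}+Cs_\nu.
\]
Let $\nu_1$ be the first index with $H_\nu>0$, and let $\nu_{p+1}$ be the first index with $H_\nu>2H_{\nu_p}$. This process stops after finitely many steps. Put $h_p=H_{\nu_p}/2$ and $J_p=\{l\le\nu_p:H_l\ge h_p\}$. The sets $J_p$ are disjoint finite intervals of integers, and
\begin{equation}\label{Jp}
g_l\ge h_p\quad(l\in J_p),\qquad\sum_{l\in J_p}s_l\ge ch_p.
\end{equation}

\emph{Step 3: one group.} We construct $u_p\in C_c^\infty$ such that $|\partial^\beta u_p|\ge ch_p$ on a set of measure at least $ct_{\nu_p}$, and
\begin{equation}\label{res}
|D_iu_p|\le C\sum_{l\in J_p}a_{i,l}\chi_{E_l}\qquad(0\le i\le n)
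\end{equation}
for some disjoint sets $E_l$ with $|E_l|\le t_l$. Let $\phi(x)=x^\beta\zeta(x)/\beta!$, where $\zeta\in C_c^\infty((-\frac12,\frac12)^n)$ equals one on $[-\frac14,\frac14]^n$. We write $x/r=(x_i/r_i)_i$.

Suppose first that $a_{0,l}\le\sigma_l$ for some $l\in J_p$. Put $\rho_i=(a_{0,l}/a_{i,l})^{1/k_i}$, so that $\prod_i\rho_i\le t_l$. Let $u_p$ be the sum of $\lfloor t_l/\prod_i\rho_i\rfloor$ disjointly supported translates of $a_{0,l}\phi(x/\rho)$. Then \eqref{res} holds, and $\partial^\beta u_p=g_l\ge h_p$ on a set of measure at least $2^{-n-1}t_l$.

Now suppose that $\sigma_l<a_{0,l}$ throughout $J_p$. Call $l\in J_p$ \emph{principal} if $s_{l'}\le2^{\omega(l'-l)}s_l$ for all $l'>l$ in $J_p$. If $l\in J_p$ and $l'$ is the first principal index with $l'\ge l$, then $s_l\le2^{-\omega(l'-l)}s_{l'}$. By \eqref{Jp}, the principal indices in some residue class modulo $N$ therefore form a set $J$ with $\sum_{l\in J}s_l\ge ch_p$. Let $R_l$ be the rectangle centred at $0$ with sides $r_{i,l}$; its measure is $t_l$. By \eqref{nest}, $R_{l'}\subset\frac12R_l$ for $l<l'$ in $J$. Define
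\[
u_p(x)=\tau\frac{x^\beta}{\beta!}\sum_{l\in J}s_l\,\zeta(x/r_l)=\tau\sum_{l\in J}\sigma_l\,\phi(x/r_l),\qquad\tau=\min\Big\{1,\frac{h_p}{\sum_{l\in J}s_l}\Big\}.
\]
On the last of the rectangles $\frac12R_l$ we have $\partial^\beta u_p=\tau\sum_{l\in J}s_l\ge ch_p$.

For $l\in J$, let $E_l$ be $R_l$ with the next rectangle removed. On $E_l$ the later terms of $u_p$ vanish, and the earlier ones are multiples of $x^\beta$, which $D_1,\dots,D_n$ annihilate. Hence $|D_iu_p|\le Ca_{i,l}$ on $E_l$ for $i\ge1$. On the same set,
\[
|u_p|\le Ch_pr_l^\beta\le Cg_l\frac{\sigma_l}{s_l}=Ca_{0,l}^{b_0}\sigma_l^{1-b_0}\le Ca_{0,l}.
\]
This proves \eqref{res}. In case (B) all the rectangles used in this step are cubes and $|\beta|<k$, so the bound for $D_1u_p$ holds for $\nabla^ku_p$ as well.

\emph{Step 4: conclusion.} Take a bounded number of translates of each $u_p$, all with disjoint supports, and let $u$ be a fixed large multiple of their sum. We can arrange that $(\partial^\beta u)^*(t)\ge2H_{\nu_p}$ for $t<2t_{\nu_p}$. If $t_\nu\le t<2t_\nu$ and $H_\nu>0$, let $\nu_p$ be the last chosen index not exceeding $\nu$. Then $\cH\ff(t)\le H_\nu\le2H_{\nu_p}\le(\partial^\beta u)^*(t)$. Since the $J_p$ are disjoint, \eqref{res} gives $(D_iu)^*(Ct)\le Ca_i(t)$, and hence $|D_iu|\prec Ca_i$.
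\end{proof}

\begin{proof}[Proof of Theorem \ref{crux}]
We begin with the two converse statements. If some $f_i$ vanishes identically, then $\cH\ff=0$ and we take $u=0$. Otherwise let $a_i$ be the least regular majorant of $f_i^*(t_\nu/2)$. Then $f_i\le a_i\prec Cf_i$ by Lemma \ref{maj}, and Proposition \ref{ext} applies under (A) or (B).

For the upper estimate in (a), let $u\ne0$, so that no $D_iu$ vanishes identically. Take $F_i=|D_iu|$, and let $\ba$ and $\ba'$ be the sequences in \eqref{G} and \eqref{S} respectively. Put
\[
T_0=|\operatorname{supp}u|,\qquad f_i=\max\{a_i,a_i'\}\chi_{(0,2T_0]}.
\]
Since $h^*(t)=0$ for $t\ge T_0$, let $t<T_0$. We compare $h^*(t)$ with the expression under the infimum defining $\cH\ff(t)$.
\begin{itemize}
\item If $t\le T<2t$, then $h^*(t)\le CG\ba(t)\le CG\ff(T)$ by regularity.
\item If $2t\le T\le2T_0$, we use \eqref{S} and bound $h^*(T)$ by \eqref{G}.
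\item If $T>2T_0$, we use \eqref{S} with $2T_0$ in place of $T$, and its last term vanishes.
\end{itemize}
Thus $h^*\le C\cH\ff$, and the constant can be absorbed into $\ff$.

For (b), let $k_i=k$, $|\beta|=j$ and $F=\sum_i|\partial_i^ku|$. We first show that $(\partial^\beta u)^*\le\cH_{j,k}(f^\beta,g^\beta)$ for some $f^\beta\prec CF$ and $g^\beta\prec C|u|$ in $\cD$. For $n,k\ge2$ this follows from (a). In the other cases \eqref{G} is still available: Proposition \ref{GS} gives it when $k\ge2$, and Lemma \ref{maj} gives it when $k=1$, since then $\beta=0$. So it suffices to find a bounded nonincreasing $a\prec CF$ with
\begin{equation}\label{S1}
h^*(t)\le C\int_t^Ts^{\frac{k-j}n-1}a(s)\,ds+Ch^*(T)\qquad(T\ge2t),
\end{equation}
and to argue as above.

Suppose that $k-j=1$, and that $k=1$ or $n=1$. Then $|\nabla h|\le F$, and we use the classical truncation argument. The sets $E_\nu=\{h^*(t_\nu)<h<h^*(t_{\nu+1})\}$ are disjoint and $|E_\nu|\le t_\nu$. Hence $p_\nu=t_\nu^{-1}\int_{E_\nu}F$ is controlled by $F$ with constant $2$. The $L^1$ Sobolev inequality, applied to the truncation of $h$ between these two levels, gives $h^*(t_{\nu+1})-h^*(t_\nu)\le Ct_\nu^{1/n}p_\nu$. Summing over $\nu$, we get \eqref{S1} with $a=\widehat p$.

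Suppose that $n=1$ and $d=k-j\ge2$. Taylor's formula and \eqref{remez}, on intervals of length $2T$, give
\[
\|h\|_\infty\le C_2\big(h^*(T)+T^dF^{**}(T)\big)\qquad(T>0)
\]
with some $C_2\ge1$. Let $T_1>0$ be the least $T$ with $2C_2h^*(T)\le\|h\|_\infty$. Then $\|h\|_\infty\le2C_2T_1^dF^{**}(T_1)$. The function $a(s)=F^{**}(T_1)\min\{1,(T_1/s)^2\}$ satisfies $a\prec2F$. If $T<T_1$, then $\|h\|_\infty\le2C_2h^*(T)$. If $T\ge T_1$, then $\int_{T/2}^Ts^{d-1}a(s)\,ds\ge c\|h\|_\infty$. So \eqref{S1} holds here too.

Finally, let $N$ be the number of multi-indices of length $j$. Then $|\nabla^ju|^*(t)\le\sum_\beta(\partial^\beta u)^*(t/N)$. Therefore (b) holds with $f(t)=N\max_\beta f^\beta(t/N)$ and $g(t)=N\max_\beta g^\beta(t/N)$.
\end{proof}

\section{Gagliardo--Nirenberg inequality}\label{s3}

Our Banach function spaces are those of \cite{BS}, so they have the Fatou property. We identify an r.i. space on $\R^n$ with its representation on $(0,\infty)$. Recall from \cite{BS} that $f\prec F$ implies $\|f\|_X\le\|F\|_X$, and that $\|f(s\,\cdot)\|_X\le\max\{1,1/s\}\|f\|_X$. The lower Boyd index of $X$ is positive if $\|f(s\,\cdot)\|_X\le Cs^{-\alpha}\|f\|_X$ for some $\alpha>0$ and all $s\ge1$.

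For positive exponents $\rho_i$ with sum one, the Calder\'on--Lozanovskii space $\prod_iX_i^{\rho_i}$ is the r.i. Banach function space with norm
\[
\|h\|=\inf\Big\{\prod_i\|g_i\|_{X_i}^{\rho_i}:\ |h|\le\prod_i|g_i|^{\rho_i}\Big\}.
\]

\begin{proof}[Proof of Theorem \ref{MT}]
The implication (ii)$\Rightarrow$(i) is trivial. The two halves of Theorem \ref{crux}(b) give (iii)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{AT}]
Theorem \ref{crux}(a) gives the direct implication, and the converse when $\kappa_0<1$. Assume that $X_1,\dots,X_n$ have positive lower Boyd indices, with a common exponent $\alpha\le1$, and put $\omega_0=\alpha/2$. Let $\ff\in\cD^{n+1}$ have nonzero components. For $i\ge1$ define
\[
a_{i,\nu}=\sum_{l\in\Z}\min\{2^{\omega_0l},2^{ml}\}\,f_i(t_{\nu-l+1}).
\]
These sequences are regular, dominate $f_i$, and satisfy (C). The dilation bounds give
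\[
\|a_i\|_{X_i}\le C\Big(\sum_{l\ge0}2^{(\omega_0-\alpha)l}+\sum_{l<0}2^{(m-1)l}\Big)\|f_i\|_{X_i}\le C\|f_i\|_{X_i}.
\]
Let $a_0$ be the least regular majorant of $f_0^*(t_\nu/2)$. Testing \eqref{AGN} with the function from Proposition \ref{ext} gives \eqref{red}.
\end{proof}

\begin{Corollary}\label{opt}
In Theorem \ref{AT}, assume one of the hypotheses for the converse, and put
\[
N(\varphi)=\sup\Big\{\int_0^\infty\varphi^*\,\cH\ff\,dt:\ \ff\in\cD^{n+1},\ \prod_i\|f_i\|_{X_i}^{\theta_i}\le1\Big\}.
\]
If $N(\chi_{(0,1)})=\infty$, then \eqref{AGN} holds for no r.i. Banach function space $Z$. Otherwise $N$ is an r.i. Banach function norm, and its associate space is the smallest $Z$ for which \eqref{AGN} holds. The same is true of \eqref{GN}, with $\cH_{j,k}$ in place of $\cH$ and with no additional hypothesis.
\end{Corollary}

\begin{proof}
Since $\cH\ff$ is nonincreasing, $N$ satisfies the triangle inequality. Monotonicity and the Fatou property are clear. Taking all $f_i$ equal to a multiple of $\chi_{(0,2L)}$ shows that $\int_0^L\varphi^*\le C_LN(\varphi)$. So $N$ is a function norm exactly when $N(\chi_{(0,1)})<\infty$. By duality, \eqref{red} says that $N\le C\|\cdot\|_{Z'}$, and the assertions follow.
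\end{proof}

For two choices of the exponents, the criterion takes a simpler form. The first extends the inequality of \cite{LRS2} to mixed derivatives, although our constant depends on the dimension.

\begin{Corollary}\label{cal}
Let $n\ge1$ and all $k_i\ge1$. Let the products below run over those $i\in\{0,\dots,n\}$ with $b_i>0$. The inequality
\begin{equation}\label{bal}
\|\partial^\beta u\|_Z\le C\prod_i\|D_iu\|_{X_i}^{b_i}
\end{equation}
holds on $C_c^\infty(\R^n)$ if and only if $\prod_iX_i^{b_i}\hookrightarrow Z$. In that case it holds for every $u$ whose distributional derivatives satisfy $\partial^\beta u\in L^1_{\rm loc}$ and $D_iu\in X_i$ whenever $b_i>0$.
\end{Corollary}

\begin{proof}
If $i\ge1$ and $b_i>0$, then $k_i\ge2$. The other orders do not appear in \eqref{bal}, so we may set them equal to $2$. A mollification $v$ of $u\in X_0$ has bounded derivatives of all orders, and $\|D_iv\|_{X_i}\le\|D_iu\|_{X_i}$ when $b_i>0$. Apply \eqref{G} to $v$ with $F_i=|D_iv|+\epsilon|\zeta|$, and let $\epsilon\to0$. This gives \eqref{bal} for $v$, and the Fatou property gives it for $u$.

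Conversely, let the $f_i$ be simple functions, with positive values $f_{i,l}$ on finitely many disjoint sets $I_l$ of finite positive measure and zero elsewhere. For small $\epsilon>0$ put $\rho_{i,l}=(\epsilon f_{0,l}/f_{i,l})^{1/k_i}$ if $\beta_i\ge1$, and $\rho_{i,l}=\epsilon$ otherwise. For each $l$ take $\lfloor|I_l|/\prod_i\rho_{i,l}\rfloor$ translates of $\epsilon f_{0,l}\phi(x/\rho_l)$, all with disjoint supports, and let $u$ be their sum. Then $u^*\le C\epsilon f_0^*$, and $(D_iu)^*\le Cf_i^*$ when $\beta_i\ge1$. Also $\partial^\beta u=\epsilon^{b_0}\prod_if_{i,l}^{b_i}$ on disjoint sets of measure at least $2^{-n-1}|I_l|$. The powers of $\epsilon$ cancel in \eqref{bal}, leaving $\|\prod_if_i^{b_i}\|_Z\le C\prod_i\|f_i\|_{X_i}^{b_i}$. The Fatou property extends this to arbitrary $f_i$.
\end{proof}

The same test functions, built on cubes, show that $X^{j/k}Y^{1-j/k}$ is always the smallest target in \eqref{GN} for $\theta=j/k$. This was proved in \cite{LRS1} for $j=1$, $k=2$ under additional assumptions. An optimality theorem of the same kind for fractional inequalities appears in \cite{HLYY}.

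The second choice is $\theta_0=0$, which gives a reduction principle for anisotropic Sobolev inequalities.

\begin{Corollary}\label{sob}
Let $n\ge2$ and all $k_i\ge2$. Put $\rho_i=b_i+b_0/(\kappa k_i)$ for $1\le i\le n$, and $W=\prod_{i=1}^nX_i^{\rho_i}$. If
\begin{equation}\label{hardy}
\Big\|\int_t^\infty s^{b_0/\kappa-1}f(s)\,ds\Big\|_Z\le C\|f\|_W\qquad(f\in\cD),
\end{equation}
then $\|\partial^\beta u\|_Z\le C\prod_{i=1}^n\|D_iu\|_{X_i}^{\rho_i}$ on $C_c^\infty(\R^n)$. The converse holds under either of the hypotheses in Theorem \ref{AT}.
\end{Corollary}

\begin{proof}
We have $S\ff(s)=s^{b_0/\kappa}\prod_{i\ge1}f_i(s)^{\rho_i}$ and $\cH\ff(t)\le\int_t^\infty S\ff\,ds/s$. This gives the first claim. For the converse, take $f_0=L\chi_{(0,L)}$. As $L\to\infty$, $\cH\ff(t)$ increases to that integral. So \eqref{red} bounds the left-hand side of \eqref{hardy}, for $f=\prod_if_i^{\rho_i}$, by $C\prod_i\|f_i\|_{X_i}^{\rho_i}$. If $f\in\cD$ and $f\le\prod_i|g_i|^{\rho_i}$, then $f(t)\le\prod_ig_i^*(t/n)^{\rho_i}$ almost everywhere. Truncation and the Fatou property finish the proof.
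\end{proof}

\section{Applications to Lorentz and Orlicz spaces}\label{s4}

We use the Lorentz spaces $L^{P,p}$ with $1<P<\infty$ and $1\le p\le\infty$, or with $P=p\in\{1,\infty\}$. Their norms are equivalent to $\|t^{1/P}f^*(t)\|_{L^p(dt/t)}$. Theorem \ref{MT} turns the classification of the intermediate exponents into a short computation. Many of its cases are known; see \cite{WWY} and the references there.

\begin{Corollary}
Let $1\le j<k$ and $j/k<\theta<1$. The inequality
\[
\|\nabla^ju\|_{L^{R,r}}\le C\Big\|\sum_i|\partial_i^ku|\Big\|_{L^{P,p}}^\theta\|u\|_{L^{Q,q}}^{1-\theta}\qquad(u\in C_c^\infty(\R^n))
\]
holds if and only if
\[
\frac1R-\frac jn=\theta\Big(\frac1P-\frac kn\Big)+\frac{1-\theta}Q
\]
and, in the case $\frac1P-\frac kn=\frac1Q$, also $\frac1r\le\frac\theta p+\frac{1-\theta}q$.
\end{Corollary}

\begin{proof}
The first condition is forced by dilations, so assume it. Put
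\[
\alpha_0=\frac j{kP}+\frac{k-j}{kQ},\qquad\alpha_1=\frac1P-\frac{k-j}n,\qquad\vartheta=\frac{k\theta-j}{k-j}\in(0,1).
\]
Then $1/R=(1-\vartheta)\alpha_0+\vartheta\alpha_1$, and $\alpha_0=\alpha_1$ exactly when $\frac1P-\frac kn=\frac1Q$.

Let $\alpha_0\ne\alpha_1$. By dilating $u$ and multiplying it by a constant, we may make both norms on the right equal to one. The functions in Theorem \ref{crux}(b) then satisfy $f\le Ct^{-1/P}$ and $g\le Ct^{-1/Q}$. If $\alpha_1>0$, then $\cH_{j,k}(f,g)\le C\min\{t^{-\alpha_0},t^{-\alpha_1}\}$. If $\alpha_1\le0$, the choice $T=\max\{t,1\}$ gives the bound $Ct^{-\alpha_0}$ for $t\ge1$, and $C+C\int_t^1s^{-\alpha_1-1}ds$ for $t<1$. Since $1/R$ lies strictly between $\alpha_0$ and $\alpha_1$, these bounds belong to $L^{R,1}$, or to $L^\infty$ if $R=\infty$.

Let $\alpha_0=\alpha_1$, so that $1/R=1/Q+j/n>0$. We have
\[
\cH_{j,k}(f,g)(t)\le\big(f(t)^{j/k}g(t)^{1-j/k}\big)^{1-\vartheta}\Big(\int_t^\infty s^{\frac{k-j}n-1}f(s)\,ds\Big)^\vartheta.
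\]
The inequalities of H\"older and Hardy give the claim for $\frac1r=\frac\theta p+\frac{1-\theta}q$, and hence for all larger $r$. For necessity take $f=\min\{1,t^{-1/P}\}\chi_{(0,L)}$ and $g=\min\{1,t^{-1/Q}\}\chi_{(0,L)}$. Then $\cH_{j,k}(f,g)\ge ct^{-1/R}$ on $(1,L/2)$. Theorem \ref{MT} yields $(\log L)^{1/r}\le C(\log L)^{\theta/p+(1-\theta)/q}$ for large $L$.
\end{proof}

For $X_i=L^{P_i,p_i}$, Corollary \ref{sob} and the same two inequalities give the target $L^{R,r}$, where
\[
\frac1R=\sum_{i=1}^n\frac{\rho_i}{P_i}-\frac{b_0}\kappa,\qquad\frac1r=\sum_{i=1}^n\frac{\rho_i}{p_i},
\]
provided that $1/R>0$. Any of the $X_i$ may be $L^1$. Embeddings of this type for Lebesgue data are due to Solonnikov \cite{So} and, with Lorentz targets, to Kolyada \cite{Ko}; see also \cite{KoP}. At the endpoint $\beta=0$, $\kappa=1$, Corollary \ref{sob} gives
\begin{equation}\label{sup}
\|u\|_\infty\le C\prod_{i=1}^n\|\partial_i^{k_i}u\|_1^{1/k_i}.
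\end{equation}

For Orlicz spaces we obtain a modular inequality, with no growth conditions.

\begin{Corollary}
Let $\varphi_i$ and $\psi$ be bijective Young functions with $\psi^{-1}=\prod_{b_i>0}(\varphi_i^{-1})^{b_i}$. Then
\[
\int_{\R^n}\psi(|\partial^\beta u|)\,dx\le\sum_{b_i>0}\int_{\R^n}\varphi_i(C|D_iu|)\,dx\qquad(u\in C_c^\infty(\R^n)),
\]
where $C$ does not depend on the Young functions.
\end{Corollary}

\begin{proof}
As in Corollary \ref{cal}, estimate \eqref{G} gives $(\partial^\beta u)^*\le\prod_if_i^{b_i}$ with $f_i\prec C|D_iu|$. The assumption implies $\psi(\prod_iy_i^{b_i})\le\max_i\varphi_i(y_i)$ for all $y_i\ge0$. It remains to recall that $f\prec F$ implies $\int\varphi(f)\le\int\varphi(F)$ for every Young function $\varphi$.
\end{proof}

\section{Summary and comments}\label{s5}

\begin{Remark}
Theorem \ref{crux} does not refer to any particular inequality. The product of norms in Theorems \ref{MT} and \ref{AT} can therefore be replaced by a sum, or by any nondecreasing function of the norms that is homogeneous of degree one. The target $Z$ can also be an r.i. quasi-normed lattice, because the estimates for $(\partial^\beta u)^*$ are pointwise.
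\end{Remark}

\begin{Remark}
In Theorem \ref{crux}(b) one cannot simply take $f=C|\nabla^ku|^*$. For a mollified piecewise linear function on $\R$, the second derivative is supported on a set of arbitrarily small measure. The function $\cH_{1,2}(f,g)$ would vanish beyond that measure, while $(u')^*$ does not. The assumption $b_0>0$ is needed as well, since otherwise \eqref{bal} would contradict Ornstein's theorem.
\end{Remark}

\begin{Remark}\label{counter}
The converse in Theorem \ref{AT} fails without an additional hypothesis. Let $n=3$, $k_i=2$ and $\beta=0$, so that $\kappa_0=3/2$. Apply \eqref{sup} in the variables $x_2,x_3$ and integrate in $x_1$. Then use $\|v\|_\infty\le C\|v''\|_\infty^{1/3}\|v\|_1^{2/3}$ in the variable $x_1$. This gives
\[
\|u\|_\infty\le C\big(\|\partial_1^2u\|_\infty\|\partial_2^2u\|_1\|\partial_3^2u\|_1\big)^{1/3}.
\]
Condition \eqref{red} would require
\[
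\int_0^\infty s^{-1/3}(f_1f_2f_3)^{1/3}ds\le C\big(\|f_1\|_\infty\|f_2\|_1\|f_3\|_1\big)^{1/3}.
\]
This fails for $f_1=\chi_{(0,L)}$ and $f_2=f_3=\min\{1,1/s\}\chi_{(0,L)}$ as $L\to\infty$.
\end{Remark}

\begin{Remark}
Theorem \ref{MT} settles \eqref{GN} for smooth compactly supported functions without exceptions. Two cases of the anisotropic problem are not settled here. The first is the necessary condition when $\kappa_0\ge1$ and some $X_i$, $i\ge1$, has lower Boyd index zero. The second is the case where some $k_i$ equals one, apart from Corollary \ref{cal} and the isotropic theorem. There the exponent $\gamma$ in Lemma \ref{fix} equals one, and the geometric growth on which that proof relies is lost.
\end{Remark}

\end{document}
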